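\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\res}{{\upharpoonright}}

\title{On spaces with a $\sigma$-locally countable base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of subsets of a space is {\em locally countable} if every point has a
neighborhood that meets only countably many of its members. By a theorem of
Fedor\v cuk, a paracompact space with a $\sigma$-locally countable base is
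metrizable. It has been asked since the 1970s whether ``paracompact'' may be
weakened to ``collectionwise normal'' here.

We address this question and a related one of Burke by proving that
\begin{enumerate}[(1)]
\item CH yields a perfectly normal, collectionwise normal space that has a
$\sigma$-locally countable base and is not metrizable;
\item in ZFC there is a perfectly normal, collectionwise normal, para-Lindel\"of
space that is not paracompact.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

A base of a space is {\em $\sigma$-locally countable} if it is the union of
countably many locally countable families. A space is {\em para-Lindel\"of}
(resp. {\em meta-Lindel\"of}, {\em screenable}) if each of its open covers has a
locally countable (resp. point-countable, $\sigma$-disjoint) open refinement.

The Nagata--Smirnov metrization theorem fails if ``locally finite'' is replaced by
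``locally countable''. Fedor\v cuk \cite{Fe} proved that it survives this change
for paracompact spaces. Fleissner and Reed \cite{FR} showed that a subparacompact
$T_3$ space with a $\sigma$-locally countable base is a Moore space, and Burke
\cite{Bu} extended this to $\theta$-refinable spaces. Collectionwise normal Moore
spaces are metrizable by Bing's theorem \cite{Bi}. This leads to the following
problem, which goes back to \cite{FR}; see also \cite{Pe}.

\smallskip
\noindent{\sc Question 1.} {\em Is every collectionwise normal space with a
$\sigma$-locally countable base metrizable?}
\smallskip

Normality alone is not enough, as is shown by the para-Lindel\"of Moore space that
Navy \cite{Na} obtained from MA$+\neg$CH. By Bing's theorem, however, no Moore
space can be a counterexample to Question 1. In Theorem \ref{tm:main} we answer the
question in the negative under CH. Our example is perfectly normal as well, so it
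also shows that a perfect space with a $\sigma$-locally countable base need not be
developable.

Question 1 is an instance of the wider problem of whether collectionwise normality
turns countable covering properties into paracompactness, see \cite{Wa}. Balogh
\cite{Ba} constructed in ZFC a collectionwise normal meta-Lindel\"of space that is
not even countably paracompact. This left open the next question, due to Burke and
recorded in \cite{Ba}.

\smallskip
\noindent{\sc Question 2.} {\em Is every countably paracompact, collectionwise
normal, meta-Lindel\"of space paracompact?}
\smallskip

Theorem \ref{tm:zfc} gives a negative answer in ZFC. The construction is a simpler
relative of the first one, in which first countability is given up. We do not know
whether CH can be omitted from Theorem \ref{tm:main}.

Several earlier ideas enter the proofs. Interlacing sequences of countable ordinals
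were used by Navy \cite{Na} to get local countability. Our use of CH follows
Fleissner's construction of a normal non-metrizable Moore space \cite{Fl}: later
terms of a sequence code the trace of a given set below earlier terms, and sequences
that stay in a gap of a club are treated separately. Adding new open sets freely for
each family to be separated, and then controlling them by reflection to countable
elementary submodels, is in the spirit of Balogh \cite{Ba}.

The spaces in Theorems \ref{tm:main} and \ref{tm:zfc} are $T_2$, but no separation
axiom is implicitly assumed in Section \ref{sc:space}. Sets of ordinals carry the
order topology. For elementary submodels and clubs of countable sets we refer to
\cite{Je}.

\section{A collectionwise normal space from CH}\label{sc:space}

Both normality properties of our examples will come from the following condition.

\begin{definition}
A space has {\em property} (S) if for every family $\{O_\iota:\iota\in I\}$ of open
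sets there are discrete families $\{V^j_\iota:\iota\in I\}$ of open sets, $j<\omega$,
such that for all $\iota$ and $j$
\[
\overline{V^j_\iota}\subset O_\iota\qquad\text{and}\qquad
O_\iota\setminus\bigcup_{\kappa\ne\iota}O_\kappa\subset\bigcup_{i<\omega}V^i_\iota .
\]
\end{definition}

\begin{lemma}\label{lm:S}
A space $X$ with property {\rm (S)} is perfectly normal and collectionwise normal.
\end{lemma}

\begin{proof}
Applying (S) to one-element families, we see that every open set is an $F_\sigma$.
Given a discrete family $\{H_\iota:\iota\in I\}$ of closed sets, apply (S) to
$O_\iota=X\setminus\bigcup_{\kappa\neq\iota}H_\kappa$. Then
$H_\iota\subset\bigcup_jV^j_\iota$, and $H_\iota$ misses $\overline{V^j_\kappa}$ for
$\kappa\ne\iota$. So the sets
\[
\bigcup_{j<\omega}\Big(V^j_\iota\setminus\bigcup_{i\le j}\bigcup_{\kappa\ne\iota}
\overline{V^i_\kappa}\Big)\qquad(\iota\in I)
\]
are pairwise disjoint open neighborhoods of the sets $H_\iota$.
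\end{proof}

The {\em fan} over a set $P$ is the space $J(P)=\{\infty\}\cup(P\times\omega)$ whose
{\em basic sets} are the singletons $\{(a,k)\}$ and the {\em tails}
$J^k(P)=\{\infty\}\cup(P\times[k,\omega))$. The basic sets are clopen, and for fixed
$k$ the singletons $\{(a,k)\}$, $a\in P$, form a discrete family.

We assume CH from here to the end of Section \ref{sc:main}.

\begin{definition}
We define the set $\mc P_n$ of {\em conditions of rank $n$}, their {\em heights}, and
the {\em colorings of rank $n$} by recursion on $n\ge1$. We also attach an ordinal
$\#t<\omega_1$ to each countable coloring $t$.

A condition of rank $n$ is a sequence $p=(I_0,\dots,I_{n-1},q)$ such that
\begin{enumerate}[(i)]
\item each $I_i=(\alpha_i,\beta_i]$ is a non-empty interval of countable ordinals;
\item $q$ is a finite function whose domain consists of countable colorings of rank
less than $n$;
\item if $t\in\dom q$ has rank $m$, then $q(t)$ is either a tail of $J(\mc P_m)$ or a
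singleton $\{(a,k)\}$ with $a\in\ran t$.
\end{enumerate}
Its height $\hgt(p)$ is the largest of the ordinals $\beta_i$ for $i<n$ and $\#t$
for $t\in\dom q$.

A coloring of rank $n$ is a relation $f\subset\mc P_n\times\mc P_n$ such that
$\hgt(a)\le\hgt(p)$ whenever $(p,a)\in f$. As $|\mc P_n|=\omega_1$, CH allows us to
fix an injection $t\mapsto\#t$ from the countable colorings of rank $n$ into
$\omega_1$.
\end{definition}

Objects of different ranks, such as the empty colorings, are always regarded as
different. For each $\gamma<\omega_1$ there are only countably many conditions of
height less than $\gamma$. Hence for any coloring $f$ the {\em trace}
\[
f\res\gamma=\{(p,a)\in f:\hgt(p)<\gamma\}
\]
is a countable coloring of the same rank.

\begin{definition}
A {\em pre-point} is a pair $x=(z_x,s_x)$, where
$z_x:\omega\to\omega_1\setminus\{0\}$ is strictly increasing and $s_x$ assigns to each
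coloring $f$, say of rank $n$, an element of $J(\mc P_n)$ in such a way that
\begin{equation}\label{eq:local}
s_x(f)=s_x(f\res z_x(n)).
\end{equation}
For $p=(I_0,\dots,I_{n-1},q)\in\mc P_n$ let $[p]$ be the set of pre-points $x$ with
\[
z_x(i)\in I_i\ \ (i<n),\qquad \hgt(p)<z_x(n),\qquad s_x(t)\in q(t)\ \ (t\in\dom q).
\]
For $D\subset\mc P_n$ put $[D]=\bigcup_{p\in D}[p]$. For a coloring $f$ put
\[
\col_x(f)=\{a:\text{there is }p\text{ with }(p,a)\in f\text{ and }x\in[p]\}.
\]
We call $x$ {\em correct at $f$} if
\begin{enumerate}
\item[(C1)] $s_x(f)=(a,k)$ implies $a\in\col_x(f)$, and
\item[(C2)] $|\col_x(f)|=1$ implies $s_x(f)\ne\infty$.
\end{enumerate}
Let $X$ be the set of pre-points that are correct at every coloring, with the
topology generated by the sets $X\cap[p]$.
\end{definition}

Observe that if $f$ has rank $n$, then $\col_x(f)$ is determined by $z_x$, the trace
$f\res z_x(n)$, and the values of $s_x$ at colorings of rank less than $n$.

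\begin{lemma}\label{lm:base}
{\rm (i)} The sets $X\cap[p]$ are clopen and form a $\sigma$-locally countable base
of $X$.

\noindent{\rm (ii)} The functions $y\mapsto z_y(i)$ are continuous on $X$.

\noindent{\rm (iii)} If $f$ is a coloring of rank $n$, $x\in X$, and
$\#(f\res z_x(n))<\sup z_x$, then $y\mapsto s_y(f)$ is continuous at $x$.
\end{lemma}

\begin{proof}
Fix $x\in X$. By a {\em requirement} we mean a statement about $y$ of one of the
following two forms:
\begin{itemize}
\item $\alpha<z_y(i)\le z_x(i)$, where $\alpha<z_x(i)$;
\item $s_y(t)\in O$, where $t$ is a countable coloring with $\#t<\sup z_x$ and $O$ is
a neighborhood of $s_x(t)$.
\end{itemize}
Given finitely many requirements, there is a condition $p$ with $x\in[p]$ such that
they hold for all $y\in[p]$. Indeed, take $n$ above all the indices $i$ and ranks
involved, and so large that $z_x(n)>\#t$ for all $t$ involved. Let each $I_i$ be a
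sufficiently short interval with right endpoint $z_x(i)$, and each $q(t)$ a
sufficiently small basic set containing $s_x(t)$. By (C1) this defines a condition,
and its height is less than $z_x(n)$.

This proves (ii). It also proves (iii), because for $t=f\res z_x(n)$ the inequality
$z_y(n)\le z_x(n)$ implies $s_y(f)=s_y(t)$ by \eqref{eq:local}.

Now let $p'$ be any condition, say of rank $m$. If $\hgt(p')\ge z_x(m)$, then the
requirement $0<z_y(m)\le z_x(m)$ implies $y\notin[p']$. This shows that
$\{X\cap[p']:p'\in\mc P_m\}$ is locally countable. If $\hgt(p')<z_x(m)$, then
$\#t<\sup z_x$ for each $t$ occurring in $p'$. Since the intervals and basic sets
in $p'$ are clopen, finitely many requirements then ensure that $y\in[p']$ iff
$x\in[p']$. Consequently the sets $X\cap[p']$ are clopen and form a base.
\end{proof}

\begin{theorem}\label{tm:normal}
The space $X$ has property {\rm (S)}.
\end{theorem}

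\begin{proof}
Let the open sets $O_\iota$ be given and put
$Q_\iota=O_\iota\setminus\bigcup_{\kappa\ne\iota}O_\kappa$. The sets
\[
D^n_\iota=\{p\in\mc P_n:X\cap[p]\subset O_\iota\text{ and }[p]\cap Q_\iota\neq\emptyset\}
\]
are pairwise disjoint. From each non-empty $D^n_\iota$ pick a member $a^n_\iota$ of
least height. Let $f_n$ be the coloring of rank $n$ that consists of all pairs
$(p,a^n_\iota)$ with $p\in D^n_\iota$. By (C1),
\begin{equation}\label{eq:in}
y\in X\text{ and }s_y(f_n)=(a^n_\iota,k)\quad\text{imply}\quad y\in O_\iota .
\end{equation}
Fix a club $C\subset\omega_1$ such that $\#(f_n\res\alpha)<\gamma$ whenever
$\alpha<\gamma\in C$ and $n\ge 1$. By a {\em gap} we mean a maximal interval of
$\omega_1\setminus C$. Gaps are open and countable. We define countably many discrete
families, of two kinds.

For $l>n+1$ consider the open set
\[
R_{n,l}=\{y\in X:C\cap[z_y(n+1),z_y(l))\ne\emptyset\}.
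\]
If $x\in\overline{R_{n,l}}$, then $z_x(n+1)$ and $z_x(l)$ do not lie in a common gap.
So there is $\gamma\in C$ with $z_x(n)<\gamma\le z_x(l)$, and by Lemma
\ref{lm:base}(iii) the function $y\mapsto s_y(f_n)$ is continuous at $x$. Therefore,
for fixed $n,l,k$, the sets
\[
V^{n,l,k}_\iota=\{y\in R_{n,l}:s_y(f_n)=(a^n_\iota,k)\}
\]
are open and form a discrete family, and $\overline{V^{n,l,k}_\iota}\subset O_\iota$
by \eqref{eq:in}. Here $V^{n,l,k}_\iota=\emptyset$ if $D^n_\iota=\emptyset$.

For $m<\omega$ and a gap $K$ consider the open set
\[
B_{m,K}=\{y\in X:z_y(m)\in K\text{ and }z_y(m+1)\in K\}.
\]
For fixed $m$ these sets form a discrete family, because the neighborhood
$\{y:z_y(m)\le z_x(m)<z_y(m+1)\}$ of $x$ can meet $B_{m,K}$ only if $z_x(m)\in K$.
There are only countably many $p\in\bigcup_{n,\iota}D^n_\iota$ with
$\hgt(p)<\sup K$ and $X\cap[p]\subset B_{m,K}$. List them as $p_{m,K,j}$, where $j$
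runs through an initial segment of $\omega$. For fixed $m$ and $j$ let
$U^{m,j}_\iota$ be the union of those sets $X\cap[p_{m,K,j}]$ for which
$p_{m,K,j}\in\bigcup_nD^n_\iota$. These sets are clopen, form a discrete family, and
satisfy $U^{m,j}_\iota\subset O_\iota$.

It remains to cover a given $x\in Q_\iota$. There is $n$ with $x\in[D^n_\iota]$, and
then $\col_x(f_n)=\{a^n_\iota\}$. By (C1) and (C2), $s_x(f_n)=(a^n_\iota,k)$ for some
$k$. If $x\in R_{n,l}$ for some $l$, then $x\in V^{n,l,k}_\iota$. Otherwise all the
$z_x(i)$ with $i>n$ lie in a single gap $K$. Choose $p$ with
$x\in X\cap[p]\subset B_{n+1,K}\cap O_\iota$. Then $\hgt(p)<\sup z_x\le\sup K$, so
$x\in U^{n+1,j}_\iota$ for some $j$.
\end{proof}

\section{When collectionwise normal does not imply metrizable}\label{sc:main}

Here is our answer to Question 1.

\begin{theorem}\label{tm:main}
If CH holds, then there is a zero-dimensional, perfectly normal, collectionwise
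normal $T_2$ space of weight $\omega_1$ that has a $\sigma$-locally countable base
but is not screenable, and hence is not metrizable.
\end{theorem}

We shall define a notion of largeness for open subsets of $X$. Given a countable
elementary submodel, we then find a point that belongs to exactly those open sets of
the model which are large. This needs a form of the pressing down lemma.

Let $\lambda=\beth_\omega^+$. From now on a {\em club} is a club in
$[H(\lambda)]^\omega$. A {\em chain} is a finite or infinite sequence
$W_0\in W_1\in\cdots$ of countable elementary submodels of $H(\lambda)$, and we write
$\delta(W)=W\cap\omega_1$. A {\em run} of length $n\ge 1$ is a sequence
\[
w=(d_0,W_0,d_1,W_1,\dots,d_{n-1},W_{n-1},d_n),
\]
where the $W_j$ form a chain, $d_j\in W_j$ for $j<n$, and $d_n\in H(\lambda)$. Its
{\em $i$-stem} is $(d_0,W_0,\dots,W_{i-1},d_i)$. For $i<n$ this is an element of
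$W_i$.

Let $T$ be a set of runs of length $n$ and let $i\le n$. We call $T$
{\em $i$-positive} if for every club $\mc C$ there is $w\in T$ with $W_j\in\mc C$ for
all $i\le j<n$. In particular, $n$-positive means non-empty. We call $T$
{\em $i$-good} if it is $i$-positive and all its members have the same $i$-stem.

\begin{lemma}\label{lm:press}
Let $T$ be an $i$-positive set of runs of length $n>i$.

\noindent{\rm (i)} If $\varphi(w)\in W_i$ for all $w\in T$, then $\varphi$ is constant
on an $i$-positive subset of $T$. In particular, $T$ has an $i$-good subset.

\noindent{\rm (ii)} For each $A\in H(\lambda)$ the set $\{w\in T:A\in W_i\}$ is
$i$-positive and has an $(i+1)$-good subset.
\end{lemma}

\begin{proof}
(i) Otherwise, for each $v\in H(\lambda)$ let the club $\mc C_v$ witness that
$\varphi^{-1}\{v\}$ is not $i$-positive. The diagonal intersection
$\mc C=\{W:W\in\mc C_v\text{ for all }v\in W\}$ is a club. Take $w\in T$ with
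$W_j\in\mc C$ for $j\ge i$. As $\varphi(w)\in W_i\subset W_j$, all these $W_j$ are in
$\mc C_{\varphi(w)}$, a contradiction.

(ii) The countable sets that have $A$ as an element form a club. So our set is
$i$-positive, and hence $(i+1)$-positive. Apply (i) if $i+1<n$, and take any
one-element subset if $i+1=n$.
\end{proof}

\begin{definition}\label{df:large}
By recursion on $n\ge1$ we define the {\em large} subsets of $\mc P_n$ and a value
$c(f)\in J(\mc P_n)$ for each coloring $f$ of rank $n$.

A pre-point $x$ is {\em $n$-typical} over an infinite chain $(W_j)$ if
$z_x(j)=\delta(W_j)$ for all $j$, $x$ is correct at all colorings of rank less than
$n$, and $s_x(f)=c(f)$ for all colorings $f\in W_0$ of rank less than $n$.

A set $D\subset\mc P_n$ is large if every club contains an infinite chain over which
some member of $[D]$ is $n$-typical.

For $f$ of rank $n$ and $A\subset\mc P_n$ write
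$f^{-1}A=\{p:(p,a)\in f\text{ for some }a\in A\}$. There is at most one $a$ such that
$f^{-1}\{a\}$ is large and $f^{-1}(\mc P_n\setminus\{a\})$ is not. We put
$c(f)=(a,0)$ if there is such an $a$, and $c(f)=\infty$ otherwise.
\end{definition}

Let $\theta$ be a sufficiently large regular cardinal. Fix countable elementary
submodels $M_0\in M_1\in\cdots$ of $H(\theta)$ such that $M_0$ contains $H(\lambda)$,
$(\mc P_n)_{n\geq 1}$, $\#$, $X$ and $c$. Put $\delta_j=M_j\cap\omega_1$. The sets
$M_j\cap H(\lambda)$ form a chain, and they belong to every club that is an element
of $M_0$.

\begin{lemma}\label{lm:ultra}
Assume that $S\in M_0$, $|S|\le\beth_\omega$ and $a\in S$. Let $\mc U\in M_0$ be a
family of subsets of $S$ such that, for every subset $A\in M_0$ of $S$, we have
$A\in\mc U$ iff $a\in A$. Then $a\in M_0$.
\end{lemma}

\begin{proof}
By elementarity, $\mc U$ is a countably complete ultrafilter on $S$. No cardinal
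$\le\beth_\omega$ is measurable, so $\{b\}\in\mc U$ for some $b$. Then $b\in M_0$,
and hence $a=b$.
\end{proof}

Call two colorings {\em equivalent} if they have the same rank $m$ and the same trace
at $\delta_m$. By elementarity, distinct colorings of rank $m$ that belong to $M_m$
are inequivalent. The next lemma is the main step. It says that a pre-point can be
put into $[D]$, for a large $D$, by finitely many demands that do not conflict with
those made earlier.

\begin{lemma}\label{lm:transfer}
Let $D\in M_0$ be a large subset of $\mc P_n$ and let $E$ be a finite set of
colorings. Then there are a finite set $G$ of pairwise inequivalent colorings and
basic sets $V_g$, $g\in G$, with the following properties.
\begin{enumerate}[\rm (a)]
\item For each $g\in G$, either $g\in M_0$ and $c(g)\in V_g$, or $g$ is not
equivalent to any coloring in $M_0\cup E$.
\item Every pre-point $y$ with $z_y=(\delta_j)_{j<\omega}$ satisfies
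\begin{equation}\label{eq:force}
\begin{gathered}
\text{if $s_y(g)\in V_g$ for all $g\in G$, then $y\in[D]$,}\\
\text{and $a\in\col_y(g)$ whenever $V_g=\{(a,k)\}$.}
\end{gathered}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider runs of length $n$ with $d_j=(\alpha_j,G_j)$, where $\alpha_j<\omega_1$ and
$G_j$ is a finite list of colorings of rank less than $n$. We also treat the lists as
sets, and write $\beta_j=\delta(W_j)$ and $G=\bigcup_{j\le n}G_j$. Such a run is a
{\em pattern} if the following hold.
\begin{enumerate}
\item[(P1)] $G_{j+1}\cap W_j=\emptyset$ for $j<n$.
\item[(P2)] If $g\in G_j$ has rank $m<j$, then $g\res\beta_m\ne f\res\beta_m$ for all
colorings $f\in W_m$ of rank $m$.
\item[(P3)] Distinct members of $G$ of the same rank $m$ have distinct traces at
$\alpha_m$.
\item[(P4)] There are basic sets $V_g$, $g\in G$, such that $c(g)\in V_g$ for
$g\in G_0$, and \eqref{eq:force} holds for every pre-point $y$ with
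\begin{equation}\label{eq:box}
\alpha_j<z_y(j)\le\beta_j\ \ (j<n)\qquad\text{and}\qquad\alpha_n<z_y(n).
\end{equation}
\end{enumerate}

\noindent{\bf Claim 1.} {\em The set of patterns is $0$-positive.}

Given a club, choose an infinite chain $(W_j)$ in it, a condition $p\in D$, and
$x\in[p]$ that is $n$-typical over the chain. We build a set $\Pi$ of conditions,
starting with $p$. Whenever a coloring $t$ is in the domain of the last entry of a
member of $\Pi$ and $s_x(t)=(a,k)$, we use (C1) to add to $\Pi$ one condition $p'$
with $(p',a)\in t$ and $x\in[p']$. Ranks decrease at each step, so $\Pi$ is finite.

Classify the colorings $t$ in these domains by their rank $m$ and their trace at
$\beta_m$. For each class choose one coloring $g$ with this rank and this trace,
taking $g\in W_m$ if that is possible. Let $G$ be the set of chosen colorings. Let
$G_j$ list $(G\cap W_j)\setminus W_{j-1}$ for $j<n$, where $W_{-1}=\emptyset$, and let
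$G_n$ list $G\setminus W_{n-1}$. Then (P1) and (P2) hold.

By \eqref{eq:local}, $s_x(g)=s_x(t)$ for all $t$ in the class of $g$. If this value
is not $\infty$, put $V_g=\{s_x(g)\}$. Otherwise let $V_g$ be a tail included in all
the tails that members of $\Pi$ assign to colorings of this class. For $g\in G_0$ we
have $c(g)=s_x(g)\in V_g$.

For $j\le n$ choose $\alpha_j<z_x(j)$ above the left endpoints of the $j$-th
intervals of the members of $\Pi$ and above the heights of the members of $\Pi$ of
rank $j$. As the $z_x(j)$ are limit ordinals, we can arrange (P3) as well.

Suppose that $y$ satisfies \eqref{eq:box} and $s_y(g)\in V_g$ for all $g\in G$. For
$t$ of rank $m$ in the class of $g$ we have $s_y(t)=s_y(g)$, because
$z_y(m)\le\beta_m$. It follows that $y\in[p']$ for every $p'\in\Pi$. In particular
$y\in[D]$. If $V_g=\{(a,k)\}$, then for $t$ in the class of $g$ some $p'\in\Pi$
satisfies $(p',a)\in t\res\beta_m\subset g$, so $a\in\col_y(g)$. This proves (P4) and
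Claim 1.

\smallskip
By Lemma \ref{lm:press}(i) and elementarity there is a $0$-good set $T_0\in M_0$ of
patterns in which the lengths of the lists $G_j$ and the ranks of their terms are
constant. So we may speak of the same place in different members of $T_0$. For
$1\le i<n$, an {\em $i$-place} is a place in a list $G_j$ with $j>i$ that holds a
coloring of rank $i$.

\smallskip
\noindent{\bf Claim 2.} {\em Fix an $i$-place, and let $g_w$ be the coloring at this
place in $w$. Let $S\subset T_0$ be $i$-good.
\begin{enumerate}[\rm (i)]
\item For each countable set $B$ of colorings of rank $i$ there are $\gamma<\omega_1$
and an $i$-good $S'\subset S$ such that $g_w\res\gamma\ne f\res\gamma$ for all
$w\in S'$ and $f\in B$.
\item There is $e\in\mc P_i\times\mc P_i$ such that both $\{w\in S:e\in g_w\}$ and
$\{w\in S:e\notin g_w\}$ are $i$-good.
\end{enumerate}}

For (i) we may assume that $B\in W_i$ for all $w\in S$. Given $w\in S$, there is
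$\gamma_0<\beta_i$ at which the members of $B$ have distinct traces. So at most one
$f\in B$ satisfies $f\res\gamma_0=g_w\res\gamma_0$. Applying (P2) to this $f$, we find
$\gamma(w)<\beta_i$ at which the trace of $g_w$ differs from those of all members of
$B$. Now use Lemma \ref{lm:press}(i).

For (ii) let $f$ be the set of those $e$ for which $\{w\in S:e\in g_w\}$ is $i$-good.
This is a coloring of rank $i$. Apply (i) to $B=\{f\}$. Only countably many pairs can
occur in traces at $\gamma$, so on an $i$-good subset of $S'$ a fixed pair $e$ belongs
to the symmetric difference of $g_w$ and $f$. By the definition of $f$ we must have
$e\in f$, and $e\notin g_w$ on this subset. This proves Claim 2.

\smallskip
We now choose $T_0\supset T_1\supset\dots\supset T_n$ so that $T_i\in M_i$ is
$i$-good. Let $E'$ consist of the colorings $f$ that are equivalent to a member of
$E$ and belong to $M_m$, where $m$ is the rank of $f$. This set is finite.

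Given $T_i$ with $i<n$, we first find an $i$-good $T_i'\subset T_i$ in $M_i$ such that
\begin{equation}\label{eq:fresh}
\begin{gathered}
\text{no coloring at an $i$-place of a member of $T'_i$}\\
\text{is equivalent to a coloring in $M_0\cup E$.}
\end{gathered}
\end{equation}
For $i=0$ take $T_0'=T_0$. For $i\ge1$ we treat the finitely many $i$-places one
after the other, applying Claim 2 inside $M_i$. Part (i), with $B\in M_i$ the set of
colorings of rank $i$ in $M_0$, gives some $\gamma<\delta_i$ and takes care of $M_0$.
Then, for each $u\in E$ of rank $i$ in turn, part (ii) gives a pair $e\in M_i$, and we
keep the half on which $g_w$ disagrees with $u$ at $e$. This half belongs to $M_i$,
even if $u$ does not. The conditions in $e$ have height less than $\delta_i$, so
$g_w$ is not equivalent to $u$ on this half. After finitely many steps we reach $T'_i$.

Next we apply Lemma \ref{lm:press}(ii) inside $M_{i+1}$ to the countable set
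\[
A_i=(M_i\cap H(\lambda))\cup(E'\cap M_{i+1})\in M_{i+1}.
\]
We obtain an $(i+1)$-good $T_{i+1}\subset T'_i$ in $M_{i+1}$ whose members satisfy
$A_i\subset W_i$.

Let $w$ be the member of $T_n$, and take the sets $V_g$ from (P4). The $j$-stem of
$w$ is in $M_j$, so $\alpha_j<\delta_j$ and $G_j\subset M_j$ for $j\le n$. Moreover
$A_j\subset W_j$ gives $\delta_j\le\beta_j$ for $j<n$. Thus (b) follows from (P4), and
the members of $G$ are pairwise inequivalent by (P3).

The members of $G_0$ satisfy the first alternative of (a). Let $g\in G_j$ have rank
$m$, where $j\ge1$. If $m<j$, then the second alternative holds by \eqref{eq:fresh}.
If $m\ge j$, then $g\in M_j\subset M_m$, while $g\notin A_{j-1}$ by (P1). So
$g\notin M_0\cup E'$, and the second alternative holds again.
\end{proof}

\begin{lemma}\label{lm:point}
There is $x\in X$ with $z_x=(\delta_j)_{j<\omega}$ such that, for all $n$ and all
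$D\subset\mc P_n$ with $D\in M_0$,
\begin{equation}\label{eq:generic}
x\in[D]\quad\text{iff}\quad D\text{ is large}.
\end{equation}
\end{lemma}

\begin{proof}
Enumerate the large sets in $M_0$ and apply Lemma \ref{lm:transfer} to them in turn,
always taking for $E$ the union of the sets $G$ obtained earlier. Call the members of
these sets $G$ that are outside $M_0$ {\em new}. The new colorings are pairwise
inequivalent, and none of them is equivalent to a coloring in $M_0$.

We define $s_x(f)$ by recursion on the rank $n$ of $f$, so that $\col_x(f)$ is already
known when $f$ is considered.
\begin{enumerate}[(1)]
\item If $f$ is equivalent to some $f'\in M_0$, which is then unique, put
$s_x(f)=c(f')$.
\item If $f$ is equivalent to a new $g$ with $V_g=\{(a,k)\}$, put $s_x(f)=(a,k)$.
\item In the remaining cases, define $k$ by $V_g=J^k(\mc P_n)$ if $f$ is equivalent to
a new $g$, and let $k=0$ if it is not. Put $s_x(f)=(a,k)$ if $\col_x(f)=\{a\}$, and
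$s_x(f)=\infty$ if $|\col_x(f)|\ne1$.
\end{enumerate}
Equivalent colorings get equal values, so $x$ is a pre-point. It satisfies
$s_x(g)\in V_g$ for all the $g$ and $V_g$ that we obtained. By \eqref{eq:force},
$x\in[D]$ for every large $D\in M_0$, and $x$ is correct at the colorings of case (2).
It is correct at those of case (3) by definition.

Assume inductively that $x$ is correct at all colorings of rank less than $n$. Then
$x$ is $n$-typical over the chain $(M_j\cap H(\lambda))$. If $D\in M_0$ is a subset of
$\mc P_n$ that is not large, then a club in $M_0$ witnesses this, so $x\notin[D]$.
Hence \eqref{eq:generic} holds for $n$.

It remains to check correctness at a coloring $f\in M_0$ of rank $n$. If
$c(f)=(a,0)$, then $f^{-1}\{a\}\in M_0$ is large, so $a\in\col_x(f)$. This gives (C1).
Now assume that $\col_x(f)=\{a\}$. By \eqref{eq:generic}, for every subset $A\in M_0$
of $\mc P_n$ the set $f^{-1}A$ is large iff $a\in A$. Lemma \ref{lm:ultra} yields
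$a\in M_0$. Taking $A=\{a\}$ and $A=\mc P_n\setminus\{a\}$, we get $c(f)=(a,0)$. This
gives (C2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
We first show that $X$ is not screenable. Call an open set $O$ large if
$\{p\in\mc P_n:X\cap[p]\subset O\}$ is large for some $n$. The point $x$ of Lemma
\ref{lm:point} belongs to an open set $O\in M_0$ iff $O$ is large.

Suppose that the cover of $X$ by the open sets
\[
U_\gamma=\{y\in X:z_y(0)\le\gamma\}\qquad(\gamma<\omega_1)
\]
has a $\sigma$-disjoint open refinement. Then it has one in $M_0$. So there are a
disjoint family $\mc V\in M_0$ of non-empty open sets, each included in some
$U_\gamma$, and a member $V\in\mc V$ with $x\in V$. For every subfamily $\mc A\in M_0$
of $\mc V$, the set $\bigcup\mc A$ is large iff $V\in\mc A$. As $|\mc V|$ is at most
the weight of $X$, Lemma \ref{lm:ultra} gives $V\in M_0$. But then $V\subset U_\gamma$
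for some $\gamma<\delta_0$, contradicting $z_x(0)=\delta_0$.

Finally, identify those points of $X$ that belong to the same open sets. Since $X$
has a clopen base, the quotient is zero-dimensional and $T_2$. Every open or closed
subset of $X$ is a union of classes, so the quotient is not screenable and retains
the properties given by Lemma \ref{lm:S}, Lemma \ref{lm:base}(i) and Theorem
\ref{tm:normal}. Its weight is at most $\omega_1$, and is uncountable as it is not
metrizable.
\end{proof}

By Bing's theorem \cite{Bi} this space has no development. Thus we also have the
following.

\begin{corollary}
Under CH, a perfectly normal space with a $\sigma$-locally countable base need not be
a Moore space.
\end{corollary}

\section{When para-Lindel\"of does not imply paracompact}

CH was needed only to give each point a countable supply of colorings. If we do not
ask for first countability, then we can make every coloring a coordinate, and obtain
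locally countable refinements from further coordinates. Perfectly normal spaces are
countably paracompact, so the next result answers Question 2.

\begin{theorem}\label{tm:zfc}
There is, in ZFC, a zero-dimensional, perfectly normal, collectionwise normal,
para-Lindel\"of $T_2$ space that is not screenable, and hence is not paracompact.
\end{theorem}

We reuse the earlier notation for the corresponding new objects. By recursion on the
rank we define {\em coordinates} $e$ and zero-dimensional $T_2$ spaces $S_e$, each
with a base of non-empty clopen {\em basic sets}.

The only coordinate of rank $0$ is $*$, and $S_*=\omega_1\setminus\{0\}$ with the
basic sets $(\alpha,\beta]$. For $n\ge1$ let $\mc P_n$ be the set of finite functions
$p$ that assign to coordinates $e$ of rank less than $n$ basic sets $p(e)\subset S_e$.
There are two kinds of coordinates of rank $n$.
\begin{itemize}
\item Every relation $f\subset\mc P_n\times\mc P_n$ is a coordinate, called a
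coloring, and $S_f=J(\mc P_n)$.
\item Every set $D\subset\mc P_n$ is a coordinate, and
$S_D=([D]^{\le\omega})^\omega$. Its basic sets are
\[
\{u\in S_D:F_k\subset u(k)\subset A_k\text{ for all }k<N\},
\]
where $N<\omega$, $F_k\subset A_k\subset D$, $F_k$ is finite and $A_k$ is countable.
\end{itemize}
Objects of different ranks or kinds are regarded as different. Note that
$|\mc P_n|<\beth_\omega$.

A pre-point is now an element of $\prod_eS_e$, and $[p]$ is the basic open box
determined by $p$. The sets $[D]$ and $\col_x(f)$, and correctness at a coloring, are
defined as before, with $x(f)$ in place of $s_x(f)$. Every pre-point is correct at
$*$. A pre-point $x$ is {\em correct at $D$} if $x\in[D]$ implies $x\in[x(D)(k)]$ for
some $k$. Let $Y$ be the subspace of the product formed by the pre-points that are
correct at all coordinates.

\begin{lemma}\label{lm:Y}
The space $Y$ has property {\rm (S)} and is para-Lindel\"of.
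\end{lemma}

\begin{proof}
Given open sets $O_\iota$, define $D^n_\iota$ and $f_n$ as in the proof of Theorem
\ref{tm:normal}, with $a^n_\iota\in D^n_\iota$ arbitrary. Now $y\mapsto y(f_n)$ is
continuous everywhere. So, by (C1) and (C2), the families of clopen sets
$\{y\in Y:y(f_n)=(a^n_\iota,k)\}$, one family for each pair $(n,k)$, witness (S).

Given an open cover of $Y$, let $D_n$ consist of those $p\in\mc P_n$ for which
$Y\cap[p]$ is included in a member of the cover. Let $\mc V_{n,k}$ be the family of
the open sets
\[
\{y\in Y\cap[p]:p\in y(D_n)(k)\}\qquad(p\in D_n).
\]
The neighborhood $\{y:y(D_n)(k)\subset x(D_n)(k)\}$ of $x$ meets only countably many
of them. By correctness at the coordinates $D_n$, these families together cover $Y$.
As $Y$ is countably paracompact, it has a locally finite open cover $\{R_{n,k}\}$ with
$R_{n,k}\subset\bigcup\mc V_{n,k}$. The sets $R_{n,k}\cap V$ with $V\in\mc V_{n,k}$
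form a locally countable open refinement of the given cover.
\end{proof}

For an infinite chain $(W_j)$, the {\em standard value} of a coordinate in $W_0$ is
$\delta(W_0)$ for $*$, $c(f)$ for a coloring $f$, and $(D\cap W_k)_{k<\omega}$ for a
set $D$. A pre-point is {\em $n$-typical} over the chain if it is correct at all
coordinates of rank less than $n$ and takes the standard value at those of them that
are in $W_0$. With this change, large sets and $c$ are defined by the recursion of
Definition \ref{df:large}.

Fix models $M_j$ as before, with the new objects in $M_0$. For a coordinate
$e\in M_0$ let $x^0(e)$ be its standard value for the chain $(M_j\cap H(\lambda))$.
Lemmas \ref{lm:press} and \ref{lm:ultra} did not use CH, so they remain available.

\begin{lemma}\label{lm:transfer2}
Let $D\in M_0$ be a large subset of $\mc P_n$ and let $E$ be a finite set of
coordinates. Then there are $q\in\mc P_n$ and $p\in D\cap\bigcup_jM_j$ such that
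\begin{enumerate}[\rm (a)]
\item for each $e\in\dom q$, either $e\in M_0$ and $x^0(e)\in q(e)$, or
$e\notin M_0\cup E$;
\item $[q]\subset[p]$, and if $f$ is a coloring with $q(f)=\{(a,k)\}$, then
$a\in\col_y(f)$ for all $y\in[q]$.
\end{enumerate}
\end{lemma}

\begin{proof}
This time a pattern is a run of some length $N$ with $d_j=(\alpha,G_j,F_j)$, where
$\alpha<\omega_1$, the sets $G_j$ and $F_j$ are finite, and
$G_{j+1}\cap W_j=\emptyset$ for $j<N$. In addition we require that there be $p\in D$
and $q\in\mc P_n$ with $\dom q=\bigcup_{j\leq N}G_j$ such that (b) holds and
\begin{itemize}
\item $q(*)\supset(\alpha,\delta(W_0)]$ if $*\in G_0$;
\item $c(f)\in q(f)$ for each coloring $f\in G_0$;
\item $q(D')\supset\{u\in S_{D'}:D'\cap F_k\subset u(k)\subset W_k\text{ for all }k<N\}$
for each coordinate $D'\in G_0$ of the second kind.
\end{itemize}

Given a club, choose an infinite chain $(W_j)$ in it, $p\in D$, and $x\in[p]$ that is
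$n$-typical over the chain. As in Claim 1 above, (C1) gives a finite set $\Pi\ni p$
with $x\in\bigcap_{p'\in\Pi}[p']$ and the following property. Whenever a coloring $f$
is in the domain of a member of $\Pi$ and $x(f)=(a,k)$, there is $p'\in\Pi$ with
$(p',a)\in f$. Choose $q\in\mc P_n$ whose domain is the union of the domains of the
members of $\Pi$ and for which $x\in[q]\subset\bigcap_{p'\in\Pi}[p']$. Then (b) holds.

Take $N\ge1$ so large that each basic set $q(D')$ restricts only the first $N$ terms.
Put $G_j=(\dom q\cap W_j)\setminus W_{j-1}$ for $j<N$, where $W_{-1}=\emptyset$, and
$G_N=\dom q\setminus W_{N-1}$. For $k<N$ let $F_k$ be the union of the finite lower
bounds that the sets $q(D')$, $D'\in G_0$, impose on the $k$-th term, and let
$F_N=\emptyset$. As $x$ takes the standard values on $G_0$, we have $F_k\in W_k$ for
$k<N$, and any sufficiently large $\alpha<\delta(W_0)$ completes a pattern. Countable
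intersections of clubs are clubs, so for some $N$ the set of patterns of length $N$
is $0$-positive.

By Lemma \ref{lm:press} and elementarity we can choose $i$-good sets $T_i\in M_i$ of
such patterns, $T_0\supset\dots\supset T_N$, so that the members of $T_{i+1}$ satisfy
\[
(M_i\cap H(\lambda))\cup(E\cap M_{i+1})\subset W_i .
\]
Consider the member of $T_N$, and choose $p,q\in M_N$ witnessing that it is a pattern.
We have $\alpha<\delta_0\le\delta(W_0)$ and $F_k\subset M_k\cap H(\lambda)\subset W_k$
for $k<N$. So the members of $G_0\subset M_0$ satisfy the first alternative of (a).
The members of $G_{j+1}$ lie in $M_{j+1}\setminus W_j$, so they satisfy the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:zfc}]
By Lemmas \ref{lm:S} and \ref{lm:Y} we only have to show that $Y$ is not screenable.
Apply Lemma \ref{lm:transfer2} in turn to the large sets $D\in M_0$, taking for $E$
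the union of the domains obtained earlier. We get $p_D$ and $q_D$ such that the sets
$\dom q_D\setminus M_0$ are pairwise disjoint.

We define a pre-point $x$ by recursion on the rank. For $e\in M_0$ put $x(e)=x^0(e)$.
For $e\notin M_0$ let $V_e=q_D(e)$ if $e\in\dom q_D$ for some $D$, and $V_e=S_e$
otherwise. If $e$ is a coloring and $V_e$ is a singleton, let $x(e)$ be its element.
In all other cases we can choose $x(e)\in V_e$ so that $x$ is correct at $e$. Indeed,
a tail contains $\infty$ and, for each $a$, a point $(a,k)$, while a basic set of the
second kind restricts only finitely many terms.

Then $x\in[q_D]\subset[p_D]$ for every large $D\in M_0$, and by Lemma
\ref{lm:transfer2}(b) $x$ is correct at every coordinate outside $M_0$.

Assume that $x$ is correct at all coordinates of rank less than $n$. The last two
paragraphs of the proof of Lemma \ref{lm:point} apply without change. They give
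\eqref{eq:generic} for $n$ and correctness at the colorings of rank $n$ in $M_0$. If
$D\in M_0$ is a subset of $\mc P_n$ and $x\in[D]$, then $D$ is large. So $x\in[p_D]$,
where $p_D\in D\cap M_k=x(D)(k)$ for some $k$. Thus $x$ is correct at $D$ too.

By induction, $x\in Y$ and \eqref{eq:generic} holds for all $n$. We have
$x(*)=\delta_0$, and the weight of $Y$ is at most $\beth_\omega$. Hence the argument
in the proof of Theorem \ref{tm:main} shows that the cover of $Y$ by the open sets
$\{y\in Y:y(*)\le\gamma\}$, $\gamma<\omega_1$, has no $\sigma$-disjoint open refinement.
\end{proof}

\end{document}
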